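\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Res}{Res}

\title[A version of Gordon's identities for $A_2^{(2)}$]{A version of Gordon's
identities for $A_2^{(2)}$ from the arcs of a plane fat point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq2$ prime to $3$, we show that the partitions into parts congruent
to $\pm2,\dots,\pm k$ modulo $2k+6$ are equinumerous with the partitions which
admit a certain Durfee dissection of their odd and even parts. The latter are the
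standard monomials of the arc ideal of a plane fat point. The cases $k=2$ and
$k=4$ are versions of the first identity of Rogers--Ramanujan and of Nandi.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A \textit{partition} of $n$ is a weakly decreasing sequence of positive integers,
its \textit{parts}, with sum $n$. We write $(q)_n=(q;q)_n$, where
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $\qb{n}{m}$ for the $q$-binomial
coefficient. The Hilbert--Poincar\'e series of a graded or bigraded algebra $B$ is
denoted by $HP_B$.

Gordon's identities \cite{G} are tied to the fat point $x^r=0$. Bruschek, Mourtada
and Schepers \cite{BMS} found that Gordon's difference conditions describe the
reverse lexicographic standard monomials of its arc ideal. Afsharijoo \cite{Af}
passed to the lexicographic order and conjectured a new version of the identities.
That version was proved, and expressed through Durfee dissections, in \cite{ADJM};
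the leading ideal was determined in \cite{AP}.

The products in these identities come from the affine Lie algebra $A_1^{(1)}$. For
$A_2^{(2)}$, the product attached to the module $L(k\Lambda_0)$ counts partitions
into parts $\equiv\pm2,\dots,\pm k\pmod{2k+6}$. Partition identities for it have
been found one level at a time: level $3$ by Capparelli \cite{C}, level $4$ by
Nandi \cite{N} and Takigiku--Tsuchioka \cite{TT1}, level $5$ by Capparelli, Meurman
and Primc \cite{CMP}. Multiple series are known in higher levels
\cite{Si,KR,TT2}. We show that arc spaces give a single rule for all levels prime
to $3$.

\begin{defi}\label{def}
Let $\Lambda$ be a partition with no part equal to $1$. We cut it into blocks.
\begin{itemize}
\item The $b$-th \textit{odd block} consists of the $M_b$ largest odd parts not
yet used, where $M_b\geq0$ is maximal such that all of them exceed $2M_b$.
\item The $c$-th \textit{even block} consists of the $N$ largest even parts not
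yet used, where $N\geq0$ is maximal such that all of them are at least
$2N+2M_{\lceil c/3\rceil}$.
\end{itemize}
We call $\Lambda$ \textit{$k$-admissible} if its first $\lfloor(k-1)/3\rfloor$ odd
blocks and its first $k-1$ even blocks contain all its parts.
\end{defi}

\begin{theo}\label{main}
Let $k\geq2$ be prime to $3$. For every $n$, the number of $k$-admissible
partitions of $n$ equals the number of partitions of $n$ into parts
$\equiv\pm2,\pm3,\dots,\pm k\pmod{2k+6}$.
\end{theo}

\begin{theo}[Analytic form]\label{anal}
Let $k\geq2$ be prime to $3$ and $\ell=\lfloor(k-1)/3\rfloor$. Then
$$\sum\frac{q^{\,2\sum_aN_a^2+\sum_b(2M_b^2+M_b)+2\sum_aN_aM_{\lceil(k-a)/3\rceil}}}
{\prod_{a=1}^{k-1}(q^2;q^2)_{N_a-N_{a+1}}\prod_{b=1}^{\ell}(q^2;q^2)_{M_b-M_{b+1}}}
=\prod_{\substack{n\equiv\pm2,\dots,\pm k\\(\mathrm{mod}\ 2k+6)}}\frac1{1-q^n}.$$
The sum is over $N_1\geq\dots\geq N_{k-1}\geq N_k=0$ and
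$M_1\geq\dots\geq M_\ell\geq M_{\ell+1}=0$.
\end{theo}

For $k=2$ the admissible partitions are those of \cite{Af} for $r=i=2$, with all
parts doubled. For $k=4$ the product is the first of Nandi's.

\begin{ex}
The $4$-admissible partitions of $10$ are $(10)$, $(8,2)$, $(6,4)$, $(6,2,2)$,
$(5,5)$, $(4,4,2)$. The partitions of $10$ into parts $\equiv\pm2,\pm3,\pm4
\pmod{14}$ are $(10)$, $(4,4,2)$, $(4,3,3)$, $(4,2,2,2)$, $(3,3,2,2)$,
$(2,2,2,2,2)$.
\end{ex}

The proof goes as follows.
\begin{itemize}
\item[1.] In Sections 2 and 3 we take the fat point of pairs of polynomials with
$P^k=Q^3$, studied in \cite{FGS}. We degenerate it to a monomial fat point, whose
arc algebra has the admissible partitions as a basis. Let $H(z,q)$ be the bigraded
series of this algebra. The sum in Theorem \ref{anal} is $H(q,q^2)$.
\item[2.] In Section 4 we evaluate another specialization, $H(q,q)$, and deduce
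that the admissible partitions are also the standard monomials for $P^k=Q^3$
(Theorem \ref{lead}). The value is one of the $A_2$ products of \cite{ASW,W}. For
$k=4$ such a sum appears in \cite{FFW}, and Kang, Lawrie and Song \cite{KLS}
predicted that this product is the series of an arc space.
\item[3.] In Section 5 we assume that $p=k+3$ is prime and work in characteristic
$p$. The arc space then deforms to an affine space of differential operators, and
also to the fixed locus of an involution of that space. The coordinates of the
fixed locus have weights $\pm2,\dots,\pm k$ modulo $2p$, which explains the
product.
\item[4.] In Section 6 we show that the identity for infinitely many $k$ in a
class modulo $3$ implies it for the whole class.
\end{itemize}

We do not treat the levels divisible by $3$ or the other modules of level $k$. We
also leave open the prediction of \cite{KLS} for $P^k=Q^n$ when $n,k\geq4$.

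\section{SPACE OF ARCS OF A PLANE FAT POINT}

Throughout, $k\geq2$ is prime to $3$, $\ell=\lfloor(k-1)/3\rfloor$ and
$C=(k+1)(k+2)/6$. The field $\mathbf k$ is $\C$, or $\F=\overline{\F}_p$ when
$p=k+3$ is prime. Define $g_m\in\Z[\frac13][x,y]$ by
$$(1+xs^2+ys^3)^{k/3}=\sum_{m\geq0}g_m(x,y)s^m,$$
and let $R=\mathbf k[x,y]/(g_{k+1},g_{k+2})$, where $x,y$ have degrees $2,3$. Over
$\C$, this ring parametrizes the cubics $P=s^3+xs+y$ such that $P^{k/3}$ is a
polynomial.

It is also the invariant part of the finite dimensional irreducible module of the
rational Cherednik algebra of $S_3$ with parameter $k/3$; see \cite{BEG} and
\cite{EGL}. We use two consequences: $\dim R=C$, and the Dunkl Laplacian acts on
$R$. Up to a scalar, this operator is
$$F=x\partial_x^2+3y\partial_x\partial_y-\tfrac13x^2\partial_y^2+(1-k)\partial_x.$$

\begin{lem}\label{deg}
Order the monomials of a given degree by their exponent of $y$. The leading ideal
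of $(g_{k+1},g_{k+2})$ is generated by
\begin{equation}\label{mon}
x^{k-3b}y^b\quad(0\leq b\leq\ell)\qquad\text{and}\qquad y^{\ell+1}.
\end{equation}
\end{lem}

\begin{proof}
First let $\mathbf k=\C$. The commutator $[F,x]$ acts in degree $j$ by $j-k+1$, so
$x$ and $F$ generate an action of $\mathfrak{sl}_2$ on $R$. We have
$$F(x^ay^b)=a(a+3b-k)x^{a-1}y^b-\tfrac13b(b-1)x^{a+2}y^{b-2}.$$
For $b\leq\ell$ we can therefore solve $F\eta_b=0$ with
$\eta_b=y^b+\sum_{m\geq1}\alpha_mx^{3m}y^{b-2m}$, dividing only by positive
integers at most $k$ and by $3$. As $R$ is finite dimensional, the lowest weight
vector $\eta_b$ is killed by $x^{k-3b}$. Moreover $3\ell+3$ is $k+1$ or $k+2$, and
$g_{3\ell+3}$ has leading term $\binom{k/3}{\ell+1}y^{\ell+1}$. The ideal
\eqref{mon} has colength $\sum_b(k-3b)=C$, so it is the whole leading ideal.

Now let $p=k+3$ be prime. Since $k/3\equiv-1$, for $m<p$ the reduction of $g_m$ is
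the coefficient of $s^m$ in $(1+xs^2+ys^3)^{-1}$. This gives, in characteristic
$p$,
\begin{equation}\label{rem}
s^p\equiv g_{k+1}s^2+g_{k+2}s-yg_k\pmod{s^3+xs+y}.
\end{equation}
At a common zero of $g_{k+1}$ and $g_{k+2}$, the cubic divides some $(s-a)^p$,
hence $x=y=0$. So the two polynomials form a regular sequence modulo $p$, and
$\Z_{(p)}[x,y]/(g_{k+1},g_{k+2})$ is free of rank $C$. The $p$-integral relations
$x^{k-3b}\eta_b=0$ thus hold modulo $p$, and $\binom{k/3}{\ell+1}$ is a unit.
\end{proof}

Let $S=\mathbf k[x_i,y_i\mid i\geq0]$, $x(t)=\sum x_it^i$ and $y(t)=\sum y_it^i$.
The \textit{arc ideal} $I_k\subset S$ is generated by the coefficients of
$g_{k+1}(x(t),y(t))$ and $g_{k+2}(x(t),y(t))$. Let $J_k$ be the arc ideal of the
monomials \eqref{mon}.

We give $x_i$ and $y_i$ the bidegrees $(2,i)$ and $(3,i)$. The two entries of a
bidegree $(j,i)$ are called the \textit{degree} and the \textit{order}, and are
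recorded by $z^jq^i$. Monomials of the same bidegree are compared by their number
of factors $y_i$, then by the sum of the indices of these factors, and finally
lexicographically with $y_0>y_1>\dots>x_0>x_1>\cdots$. By Lemma \ref{deg}, the
leading ideals satisfy
\begin{equation}\label{incl}
L(J_k)\subset L(I_k).
\end{equation}

\section{ADMISSIBLE MONOMIALS AND THEIR GENERATING SERIES}

We attach the part $2i+2$ to $x_i$ and the part $2i+3$ to $y_i$. A monomial is
\textit{admissible} if its partition is $k$-admissible. The size of this partition
is $j+2i$.

We number the even blocks backwards, so that the block $c$ gets the label $a=k-c$,
and we put $s_a=M_{\lceil(k-a)/3\rceil}$. Then $s_1\leq\dots\leq s_{k-1}$. The
$b$-th odd block has indices at least $M_b-1$. If the even block labelled $a$ has
$n_a$ elements, its indices are at least $n_a-1+s_a$.

Let $\mathcal B_r$ be the set of admissible monomials with all indices less than
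$r$, and $H_r(z,q)$ its generating series. Put $M_0=r$, and define
$$E(M,N)=\sum_{b=1}^{\ell}M_b(M_b-1)+\sum_{a=1}^{k-1}N_a(N_a-1+s_a).$$

\begin{prop}\label{Hr}
With $M$ and $N$ as in Theorem \ref{anal}, and $|N|=\sum N_a$,
$|M|=\sum_{b\geq1}M_b$,
\begin{equation}\label{fin}
H_r=\sum_{M,N}z^{2|N|+3|M|}q^{E(M,N)}\prod_{b=1}^{\ell}\qb{M_{b-1}}{M_b}
\prod_{a=1}^{k-1}\qb{r-s_a-N_{a+1}}{N_a-N_{a+1}}.
\end{equation}
Moreover
\begin{equation}\label{sym}
H_r(q^r,q^{-1})=q^{(k-1)r(r+1)}H_r(q^{-1},q^{-1}).
\end{equation}
\end{prop}

\begin{proof}
We argue as for Andrews' Durfee dissection \cite{An}. By maximality, the indices
of the $b$-th odd block form an arbitrary multiset in $[M_b-1,M_{b-1}-1]$. Those
of the even block labelled $a$ form an arbitrary multiset in
$[n_a-1+s_a,\,n_{a+1}-1+s_{a+1}]$, where $n_k=0$ and $s_k=r$. The odd blocks give
the factors of \eqref{fin} which involve only $M$. For fixed $M$, the monomials in
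the $x_i$ with $n$ factors contribute
\begin{equation}\label{cot}
\sum_{n_1+\dots+n_{k-1}=n}\ \prod_aq^{n_a(n_a-1+s_a)}\qb{n_{a+1}+s_{a+1}-s_a}{n_a}.
\end{equation}

Let $\mu$ be the partition with columns $\mu'_a=r-s_a$. By Birkhoff's formula
\cite{Bu}, a finite abelian $\pi$-group of type $\mu$ has
$$\prod_aq^{-\nu'_a(\mu'_a-\nu'_a)}\qb{\mu'_a-\nu'_{a+1}}{\nu'_a-\nu'_{a+1}},
\qquad q=1/\pi,$$
subgroups of type $\nu$, and as many of cotype $\nu$. Let $\gamma_\mu(n)$ be the
number of its subgroups of order $\pi^n$, a polynomial in $1/q$. Counting by
cotype, with $\nu'_a=\mu'_a-n_a$, shows that \eqref{cot} is
$q^{(r-1)n}\gamma_\mu(n)$. Counting by type, with $\nu'_a=N_a$, gives \eqref{fin}.

By duality $\gamma_\mu(n)=\gamma_\mu(|\mu|-n)$, where $|\mu|=r(k-1)-3|M|$. So
$H_r$ is invariant under
$$(j,i)\longmapsto\big(2r(k-1)-j,\ i+(r-1)(r(k-1)-j)\big).$$
This map changes $rj-i$ into $(k-1)r(r+1)-(j+i)$, which proves \eqref{sym}.
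\end{proof}

Letting $r\to\infty$, the series of all admissible monomials is
\begin{equation}\label{H}
H(z,q)=\sum_{M,N}\frac{z^{2|N|+3|M|}q^{E(M,N)}}
{\prod_a(q)_{N_a-N_{a+1}}\prod_b(q)_{M_b-M_{b+1}}}.
\end{equation}
The sum in Theorem \ref{anal} is $H(q,q^2)$. Hence Theorems \ref{main} and
\ref{anal} are equivalent.

\begin{prop}\label{J}
Over $\C$ and over $\F$ we have $HP_{S/J_k}\leq H$ coefficientwise. Over $\C$, the
standard monomials of $J_k$ are the admissible ones.
\end{prop}

\begin{proof}
We use the method of Feigin and Stoyanovsky \cite{FS}. Consider a linear form on
the span of the monomials with $n$ factors $x_i$ and $m$ factors $y_i$. Applying
it to $x(t_1)\cdots x(t_n)y(v_1)\cdots y(v_m)$ gives a polynomial $\psi$,
symmetric in the $t$'s and in the $v$'s. The form kills $J_k$ exactly when
\begin{itemize}
\item[$(*)$] $\psi$ vanishes if $k-3b$ of the $t$'s and $b$ of the $v$'s all
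coincide ($0\leq b\leq\ell$), and if $\ell+1$ of the $v$'s coincide.
\end{itemize}
For partitions $\alpha$ of $n$ and $\beta$ of $m$, let $\psi_{\alpha\beta}$ be
obtained by merging the $t$'s in clusters of sizes $\alpha_c$ and the $v$'s in
clusters of sizes $\beta_d$. It is zero unless $\alpha_1<k$ and $\beta_1\leq\ell$.
Order the pairs $(\beta,\alpha)$ lexicographically, and suppose that the
restrictions of $\psi$ for all greater pairs vanish. We claim that
$\psi_{\alpha\beta}$ is divisible by
$$\prod_{c<c'}(t_c-t_{c'})^{2\alpha_{c'}}\prod_{d<d'}(v_d-v_{d'})^{2\beta_{d'}}
\prod_{c,d}(t_c-v_d)^{\max(0,\,\alpha_c+3\beta_d-k+1)}.$$

For $c<c'$, leave the variables of the cluster $c'$ distinct. Setting one of them,
$w$, equal to $t_c$ gives a greater pair, so the result is zero. Differentiating
this identity in $t_c$ and using the symmetry, we find that
$(\alpha_c+1)\partial_w\psi$ also vanishes there. The integer $\alpha_c+1\leq k$
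is invertible in $\mathbf k$, so each of the $\alpha_{c'}$ variables contributes a
double zero. The same argument applies to the $v$'s. Finally, leave the variables
of the cluster $c$ distinct and expand $\psi$ in their differences with $v_d$. By
$(*)$, every monomial involves at least $\alpha_c+3\beta_d-k+1$ of these
differences. This proves the claim.

The product has degree $E(M,N)$ with $N=\alpha'$ and $M=\beta'$, and the quotient
is symmetric in the clusters of equal size. Summing over $(\beta,\alpha)$ gives
$HP_{S/J_k}\leq H$.

Now let $\mathbf k=\C$ and take an admissible monomial $\mathfrak m$. For a block
with indices $\lambda_1\leq\dots\leq\lambda_N$, let $s=s_a$ if it is the even block
labelled $a$, and $s=0$ if it is odd. In $N$ new variables, of type $t$ or $v$
respectively, form
$$\prod_{i<i'}(t_{i'}-t_i)\prod_it_i^{c_i},\qquad c_i=\lambda_i-s-N+i\geq0.$$
Multiply these polynomials over all blocks. Multiply also by $t-v$ for each $t$ in
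the even block labelled $a$ and each $v$ in the odd block $\lceil(k-a)/3\rceil$.

The product satisfies $(*)$. Indeed, coinciding variables must lie in distinct
blocks, and $b$ distinct odd blocks exclude $3b$ of the $k-1$ even blocks. So its
symmetrization is a linear form killing $J_k$. Up to positive factors, the values
of this form are the coefficients obtained by replacing each $t^i$ by $x_i$ and
each $v^i$ by $y_i$ in the product.

The terms with the least sum of $y$-indices take $t$ from every factor $t-v$. They
form a product of determinants $\det(x_{s+c_i+i'-1})_{i,i'}$ and
$\det(y_{c_i+i'-1})_{i,i'}$. The $c_i$ increase strictly, so the lexicographically
smallest term of each determinant is the antidiagonal one, with indices
$\lambda_i$. Hence $\mathfrak m$ is the smallest monomial on which the form is
nonzero, and it cannot be a leading monomial of $J_k$. The upper bound shows that
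there are no other standard monomials.
\end{proof}

\section{CYLINDRIC PARTITIONS AND THE LEADING IDEAL}

In this section $\mathbf k=\C$. We prove the following statement.

\begin{theo}\label{lead}
The standard monomials of $I_k$ are the admissible monomials. Moreover, with
congruences modulo $k+3$,
$$H(q,q)=\Pi(q):=\prod_{n\not\equiv0,\pm1}\frac1{1-q^n}
\prod_{n\not\equiv0,\pm1,\pm2}\frac1{1-q^n}.$$
\end{theo}

Let $\Omega=\{\lambda\in\Z^3\mid\lambda_1\geq\lambda_2\geq\lambda_3\geq
\lambda_1-k\}$, ordered componentwise, and
$$P_r(q)=(q)_r\sum_{\substack{\lambda^1\geq\dots\geq\lambda^r\geq0\\
\lambda^j\in\Omega}}q^{|\lambda^1|+\dots+|\lambda^r|}.$$
After conjugation, these chains are the cylindric partitions of profile $(k,0,0)$
with entries at most $r$. Borodin's product formula \cite{Bo} gives
$\lim P_r=\Pi$; see \cite{W}. For $\nu\in\Z^3$ put
$$\kappa(\nu)=\sum_i\frac{\nu_i(\nu_i+1-2i)}2,\qquad
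s_\nu(q)=q^{\nu_2+2\nu_3}
\frac{\prod_{i<j}(1-q^{\nu_i-\nu_j+j-i})}{\prod_i(q)_{\nu_i+3-i}},$$
with $1/(q)_n=0$ for $n<0$. Thus $s_\nu(q)$ is the Schur function at
$(1,q,q^2,\dots)$. For this profile, the formula of Gessel and Krattenthaler
\cite{GK} reads
\begin{equation}\label{GK}
P_r(q)=(q)_r\,q^{-3r}\sum_{\substack{|\nu|=3r\\ \nu_i\equiv r\ (\mathrm{mod}\ 3)}}
q^{(k+3)(\kappa(\nu)-\kappa(r,r,r))/3}s_\nu(q).
\end{equation}

\begin{lem}\label{mean}
The series $P_r(q)$ and $H_r(q,q)$ are polynomials with the same value $C^r$ and
the same derivative at $q=1$.
\end{lem}

\begin{proof}
The maps $\lambda\mapsto\lambda+(1,1,1)$ and
$\lambda\mapsto(\lambda_3+k,\lambda_1,\lambda_2)$ generate an infinite cyclic group
of automorphisms of the poset $\Omega$. It has $C$ orbits, and a generator raises
$|\lambda|$ by $1$. So whether $\lambda\geq\mu$ depends only on the orbits
$\alpha,\beta$ of $\lambda,\mu$ and on $d=|\lambda|-|\mu|$, and it holds for large
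$d$. Let $f_{\alpha\beta}(q)=(1-q)\sum q^d$, summed over the allowed $d$. This is a
polynomial with $f_{\alpha\beta}(1)=1$, and
$$P_r(q)=\sum_{\alpha_1,\dots,\alpha_r}\ \prod_{j=1}^rf_{\alpha_j\alpha_{j+1}}(q^j),$$
where $\alpha_{r+1}$ is the orbit of $0$. Hence $P_r(1)=C^r$, and the logarithmic
derivative at $1$ has the form $Ar+B\binom r2$ with $A,B$ independent of $r$.

At $q=1$, the product of binomials in \eqref{fin} counts the $r$-tuples of points
$(a_i,b_i)\in\mathbb N^2$ with $a_i+3b_i<k$ such that $N_a=\#\{i\mid a_i\geq a\}$
and $M_b=\#\{i\mid b_i\geq b\}$. So $H_r(1,1)=C^r$. At $z=q=1$, the logarithmic
derivative of a term with respect to $q$ is
$$E(M,N)+\tfrac12\sum_bM_b(M_{b-1}-M_b)
+\tfrac12\sum_a(N_a-N_{a+1})(r-s_a-N_a).$$
As $s_a=\#\{i\mid a+3b_i\geq k\}$, this is a sum over the pairs $i\neq i'$ of a
fixed function of the two points. The exponent of $z$ is $\sum(2a_i+3b_i)$. So the
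logarithmic derivative of $H_r(q,q)$ has the form $A'r+B'\binom r2$ too, and it is
enough to compare $r=1$ and $r=2$.

For $r=1$ we have $P_1=(1-q^{k+1})(1-q^{k+2})/((1-q^2)(1-q^3))$, and both
logarithmic derivatives are $k-1$. For $r=2$, put $u=k+3$ and $w=2k+3$. Formula
\eqref{GK} becomes
$$P_2=(q)_2\,q^{-6}\big(s_{222}-q^us_{321}+q^{2u}(s_{33}+s_{411})-q^{4u}s_{51}
+q^{6u}s_6\big).$$
Here $s_\nu=q^{-3-\kappa(\nu)/2}\prod_h(q^{-h/2}-q^{h/2})^{-1}$, where $h$ runs over
the hook lengths. Expanding at $q=1$ gives
$$P_2'(1)=\Big(k-\frac92\Big)C^2+\frac{w(w^2-1)(w^2-4)}{720}.$$

For $H_2$, write $d=k-3b_1$ and $d'=k-3b_2$, and suppose $d\geq d'$. Then
$\mu=(d-1,d'-1)$, and the $x_i$ contribute
$$\sum_nz^{2n}q^n\gamma_\mu(n)
=\sum_{s=0}^{d'-1}\ \sum_{n=s}^{d+d'-2-s}z^{2n}q^{n-s}.$$
The $y_i$ contribute $z^{3(b_1+b_2)}q^{2b_1}$, times $1+q$ if $d\neq d'$. The sum
of the degrees over $\mathcal B_2$ is therefore $2(k-1)C^2$, and the sum of the
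orders is $(\frac{2k}3-\frac12)C^2+U(k)$, where
$$U(k)=-\frac16\sum_dd+\frac13\sum_{d'<d}d'(d'^2-d^2+3d-1).$$
Here $d,d'$ run over the positive integers among $k,k-3,\dots$. With $v=k(k-3)$ we
get $U(k)-U(k-3)=-k/6-(v+2)(v+4)/36$, and by induction
$U(k)=-C(k^3-3k^2+2k+15)/90$. Both derivatives are thus equal to
$C(k-1)(26k^2+83k+60)/60$.
\end{proof}

We compare $H_r$ and $P_r$ inside one algebra, following the model of \cite{GGS}
for colored torus knots, whose self-symmetry suggested \eqref{sym}. From now on
$3$ divides $r$. Let $L$ be the irreducible module with trivial lowest weight for
the rational Cherednik algebra of $S_{3r}$ acting on $\C^{3r}$, with parameter
$k/3$. Its invariant part $\mathcal M$ is a quotient of the polynomial ring in the
coefficients of $U(t)=\prod_{a=1}^{3r}(t-\xi_a)$. We need the following facts.
\begin{itemize}
\item[(a)] The singular polynomials $f_a=\Res_\infty U^{k/3}\,dt/(t-\xi_a)$ vanish
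in $L$ \cite{D}.
\item[(b)] $\mathcal M$ is Cohen--Macaulay of dimension $r$
\cite[Theorem 1.2]{EGL}.
\item[(c)] If $h_r[p_3]=\sum c_\nu s_\nu$, then
$HP_{\mathcal M}=\sum c_\nu q^{k(\kappa(3r,0,0)-\kappa(\nu))/3}s_\nu(q)$
\cite[Theorem 1.4]{EGL}.
\end{itemize}

Integrating by parts, $\sum_a\xi_a^{m+1}f_a$ is the residue of $U^{k/3}$ against a
polynomial of degree $m$ whose leading coefficient is a nonzero number. So (a)
gives $\Res_\infty U^{k/3}f\,dt=0$ in $\mathcal M$ for every polynomial $f(t)$.
Write uniquely
$$U=W^3+x(t)W+y(t),\qquad W\text{ monic of degree }r,\quad\deg x,\deg y<r.$$
On the support of $\mathcal M$, the polynomial $U$ is a cube, so $x=y=0$. By (b),
$\mathcal M$ is free over the ring of coefficients of $W$. In its grading, a
monomial of bidegree $(j,i)$ in the $x_i,y_i$ has weight $rj-i$.

The plethysm $h_r[p_3]$ involves only partitions with at most three rows.
Computing it in three variables gives $h_r[p_3]=\sum s_\nu$, summed over
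$\nu\in(3\mathbb N)^3$ with $|\nu|=3r$. We also have
$s_\nu(1/q)=(-q)^{|\nu|}q^{\kappa(\nu)}s_\nu(q)$. Comparing (c) with \eqref{GK}
yields
\begin{equation}\label{rev}
(q)_r\,HP_{\mathcal M}(q)=q^{(k-1)r(r+1)}P_r(1/q).
\end{equation}

Let $\mathcal N$ be the fibre of $\mathcal M$ at $W=t^r-1$. It is a local algebra
of dimension $C^r$. By freeness, its increasing filtration by weight has the series
\eqref{rev}. Let $T\simeq R^{\otimes r}$ be the quotient of
$\C[x_i,y_i\mid i<r]$ by the $g_m(x(\zeta),y(\zeta))$, for $m=k+1,k+2$ and
$\zeta^r=1$.

\begin{lem}\label{basis}
The associated graded of $\mathcal N$, for the decreasing filtration by degree, is
$T$. The set $\mathcal B_r$ is a basis of $T$, and hence of $\mathcal N$.
\end{lem}

\begin{proof}
We have $U^{k/3}=\sum_mg_m(x(t),y(t))W^{k-m}$. For $m>k$ and a polynomial $h$, the
relation given by $f=W^{m-k-1}h$ has lowest degree term
$\sum_\zeta g_m(x(\zeta),y(\zeta))h(\zeta)/W'(\zeta)$. So the associated graded is
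a quotient of $T$, and the dimensions agree.

The second assertion uses the degeneration of \cite{FL,AP}. By Lemma \ref{deg},
filtering $T$ by the number of factors $y_i$ gives the algebra $T_0$ defined by the
monomials \eqref{mon} in $x(\zeta),y(\zeta)$. The substitution
$x_i\mapsto x_i+x_{i+r}+\cdots$, $y_i\mapsto y_i+y_{i+r}+\cdots$ maps $T_0$ to the
completion of $S/J_k$. If $\mathcal B_r$ were dependent in $T_0$, the terms of
lowest order would give a relation between admissible monomials in $S/J_k$, against
Proposition \ref{J}. So $\mathcal B_r$ is independent in $T_0$ and in $T$, and it
has $C^r$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lead}]
For each $d$, the number of elements of $\mathcal B_r$ of weight at most $d$ is at
most $\dim\mathcal N_{\leq d}$. The sum over $d$ of the differences is the
derivative at $q=1$ of
$$H_r(q^r,q^{-1})-q^{(k-1)r(r+1)}P_r(1/q).$$
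It vanishes by \eqref{sym} and Lemma \ref{mean}. Hence every $\mathcal N_{\leq d}$
is spanned by elements of $\mathcal B_r$, and $H_r(q,q)=P_r(q)$. Letting
$r\to\infty$ gives $H(q,q)=\Pi(q)$.

It follows that in $\mathcal N$ a monomial of bidegree $(j,i)$ is a combination of
elements of $\mathcal B_r$ of weight at most $rj-i$. By Lemma \ref{basis} they have
degree at least $j$. So in $T$ the monomial is a combination of elements of
$\mathcal B_r$ of degree $j$ and order at least $i$.

Suppose that $I_k$ contains a nonzero combination of admissible monomials of order
$i$, and take $r>i$. Each generator of $I_k$ of order less than $r$ is equal in $T$
to a combination of monomials of order at least $r$. Our combination is therefore
equal in $T$ to a combination of elements of $\mathcal B_r$ of order at least $r$,
which is impossible. So the admissible monomials are independent modulo $I_k$. We
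conclude by \eqref{incl} and Proposition \ref{J}.
\end{proof}

\section{THE IDENTITY WHEN $k+3$ IS PRIME}

In this section $p=k+3$ is prime and $\mathbf k=\F$. Let $X=\sum X_mv^m$,
$Y=\sum Y_mv^m$ and $\partial=d/dv$. The operator $\partial^p$ is central. Divide
it on the right by
$$\mathcal L=\partial^3+X\partial+\tfrac12X'+Y,$$
and call the remainder $\rho_2\partial^2+\rho_1\partial+\rho_0$. The $\rho_n$ are
differential polynomials in $X,Y$. Their terms without derivatives are given by
\eqref{rem}.

Let $\mathcal D$ be the scheme defined by the coefficients in $v$ of the $\rho_n$.
It is the scheme of dormant $\mathfrak{sl}_3$-opers on a disc, in the terminology
of \cite{Wa}. Its ring is graded, with $X_m$ of weight $m+2$ and $Y_m$ of weight
$m+3$.

Consider the involution $\iota:(X(v),Y(v))\mapsto(X(-v),Y(-v))$. It sends
$\mathcal L$ to its formal adjoint, written in the variable $-v$. A factorization
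$\partial^p=\mathcal L_1\mathcal L$ implies $\partial^p=\mathcal L\mathcal L_1$ by
centrality, so $\iota$ preserves $\mathcal D$. Let $\mathcal D^\iota$ be the fixed
subscheme.

\begin{prop}\label{D}
The rings of $\mathcal D$ and $\mathcal D^\iota$ are polynomial rings. The first
has series $\Pi(q)$. The second has one generator in each weight
$n\equiv\pm2,\dots,\pm k\pmod{2p}$, and no others.
\end{prop}

\begin{proof}
Let $\widehat{\mathcal D}$ parametrize all monic right divisors of $\partial^p$ of
order $3$, and let $A$ be an $\F$-algebra. By Cartier's theorem
\cite[Theorem 5.1]{Ka}, the kernel in $A[[v]]$ of such a divisor is free of rank
$3$ over $A[[v^p]]$, with invertible Wronskian. It therefore has a unique basis
$$f_a=v^a+\sum_{m\not\equiv0,1,2\ (\mathrm{mod}\ p)}c_{a,m}v^m,\qquad a=0,1,2.$$
Conversely, any such series have an invertible Wronskian $\omega$, so they are
killed by a unique monic operator of order $3$. The remainder of $\partial^p$ by
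this operator kills them too and has order less than $3$, so it is zero. Thus
$\widehat{\mathcal D}$ is the affine space with coordinates $c_{a,m}$.

The coefficient of $\partial^2$ in the operator is $-\omega'/\omega$. So
conjugation by $(\omega/\omega(0))^{1/3}$ is a graded retraction of
$\widehat{\mathcal D}$ onto $\mathcal D$. A graded retract of a positively graded
polynomial ring is a polynomial ring, because its minimal generators extend to
minimal generators of the larger ring. Since $p\neq2$, we can choose generators
which are eigenvectors of $\iota$. The ring of $\mathcal D^\iota$ is then the
polynomial ring in the invariant ones.

It remains to compute the tangent space at $\mathcal L=\partial^3$. A pair $(X,Y)$
is tangent to $\mathcal D$ exactly when $(X\partial+\frac12X'+Y)v^a$ is a third
derivative for $a=0,1,2$. In weight $n$ this says that
$$\Big(a+\frac{n-2}2\Big)X_{n-2}+Y_{n-3}=0
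\qquad\text{whenever } n+a\equiv0,1,2\pmod p.$$
If $n\equiv0,\pm1$, both coordinates vanish. If $n\equiv\pm2$, the only equation is
$Y_{n-3}=0$. Otherwise there is no equation. This gives the series $\Pi$.

Now $\iota$ acts on $X_{n-2}$ and $Y_{n-3}$ by $(-1)^n$ and $-(-1)^n$. So there is
one invariant generator for each $n\equiv3,\dots,k\pmod p$, and one for each even
$n\equiv\pm2\pmod p$. These are the weights in the statement.
\end{proof}

\begin{prop}\label{prime}
Theorem \ref{anal} holds when $k+3$ is prime.
\end{prop}

\begin{proof}
We place $\mathcal D$, $\mathcal D^\iota$ and the arc space in one family.
Substitute
$$t=av+bv^2,\qquad X(v)=x(t),\qquad Y(v)=y(t).$$
Put $\phi=a+2bv$, $\varepsilon_0=a^2$ and $\varepsilon_1=4b$. Then
$$\partial=\phi\,\partial_t,\qquad\phi^2=\varepsilon_0+\varepsilon_1t,\qquad
\partial^2=(\varepsilon_0+\varepsilon_1t)\partial_t^2
+\tfrac12\varepsilon_1\partial_t.$$
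Split $\rho_n=\rho_n^++\rho_n^-$ according to the parity of the total number of
derivatives. We obtain $\rho_n^+=E_n(t)$ and $\rho_n^-=\phi\,O_n(t)$, where $E_n$
and $O_n$ are power series with coefficients in $S[\varepsilon_0,\varepsilon_1]$.
Let $B$ be the quotient of $S[\varepsilon_0,\varepsilon_1]$ by all these
coefficients. It is bigraded, with $\varepsilon_0$ and $\varepsilon_1$ of bidegrees
$(2,-2)$ and $(2,-1)$. Its fibres are as follows.
\begin{itemize}
\item At $a=b=0$ the fibre $B_0$ is a quotient of $S/I_k$, by \eqref{rem}. Hence
$HP_{B_0}\leq H$, by \eqref{incl} and Proposition \ref{J}.
\item For $a\neq0$ the fibre is the ring of $\mathcal D$. Indeed, $t$ is a
coordinate, $\phi$ is a unit, and both $\rho_n^+$ and $\rho_n^-$ vanish on
$\mathcal D$ because it is stable under $\iota$. Here $x_i$ is sent to $a^{-i}X_i$
plus terms of lower weight, and similarly for $y_i$.
\item At $(a,b)=(0,1)$ we have $\rho_n=E_n(v^2)+2vO_n(v^2)$. So the fibre is the
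ring of $\mathcal D^\iota$, with $x_i=X_{2i}$ and $y_i=Y_{2i}$.
\end{itemize}

Choose a basis $\mathcal E$ of $B_0$ consisting of monomials. By induction on the
degree, it spans $B$ over $\F[\varepsilon_0,\varepsilon_1]$. In particular it spans
the fibre at $(a,b)=(1,0)$, which is graded by $j+i$. By Proposition \ref{D} and
Theorem \ref{lead},
$$\Pi(q)\leq HP_{B_0}(q,q)\leq H(q,q)=\Pi(q).$$
So $HP_{B_0}=H$, and $\mathcal E$ is a basis of that fibre. By triangularity it is
a basis of every fibre with $a\neq0$. The coefficients of a linear relation among
the elements of $\mathcal E$ in $B$ therefore vanish wherever
$\varepsilon_0\neq0$, so they are zero. Thus $B$ is free with basis $\mathcal E$.

It follows that $\mathcal E$ is a basis of the fibre at $(0,1)$, which is graded by
$j+2i$. So $H(q,q^2)$ is the series of $\mathcal D^\iota$, and Proposition \ref{D}
finishes the proof.
\end{proof}

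\section{FROM PRIME MODULI TO ALL MODULI}

Fix $\delta\in\{0,1\}$ and let $k=3\ell+\delta+1$. Denote by $D_\ell\in\Z[[q]]$ the
difference of the two sides of Theorem \ref{anal}. By Proposition \ref{prime} and
Dirichlet's theorem, $D_\ell=0$ for infinitely many $\ell$. The case $k=2$ is
covered by Proposition \ref{prime}, so it remains to prove that
$\mathcal F(\tau)=\sum_{\ell\geq1}D_\ell\tau^\ell$ is zero.

We use the $q$-adic absolute value on a complete algebraically closed extension of
$\C((q))$. Let $\Gamma_m$ be the circle $|\tau|=|q|^{-m-1/2}$, for $m\geq0$.

\begin{lem}\label{mero}
The series $\mathcal F$ extends to a meromorphic function whose poles are among the
points $q^{-e}$, $e\in\mathbb N$. We have $|\mathcal F|\leq1$ on every $\Gamma_m$.
\end{lem}

\begin{proof}
We treat the two sides separately. On the sum side, arrange the indices in $\ell$
\textit{steps}
$$(N_{\delta+3c-2},\,N_{\delta+3c-1},\,N_{\delta+3c};\,M_{\ell+1-c}),
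\qquad c=1,\dots,\ell,$$
preceded by $N_1$ if $\delta=1$. The \textit{state} $(N,M)$ of a step consists of
its last two entries. Along the steps, $N$ decreases weakly and $M$ increases
weakly. If a step contributes $e'$ to the exponent of $q$, then
$$e'\geq e:=6N^2+6NM+2M^2+M.$$

Call a step \textit{idle} if it is not the first and has the same state as the
previous one. It then multiplies the summand by exactly $q^e$. Every sequence of
steps arises uniquely from a sequence $\sigma$ without idle steps by inserting idle
ones. So the sum side contributes to $\mathcal F$ the series
\begin{equation}\label{steps}
\sum_\sigma c_\sigma\prod_{\text{steps of }\sigma}\frac{\tau q^{e'}}{1-\tau q^e},
\end{equation}
where $c_\sigma$ is $q^{2\delta N_1^2}$ times a unit of $\Z[[q]]$.

On $\Gamma_m$ a factor has absolute value $|q|^{e'-e}$ if $e\leq m$, and
$|q|^{e'-m-1/2}$ if $e>m$. Both are at most $1$. The states of $\sigma$ are
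distinct, so only finitely many $\sigma$ have $N_1$ and all their $e'$ below a given
bound. Hence the terms of \eqref{steps} tend to $0$ uniformly on $\Gamma_m$. Only
finitely many states have $e\leq m$, so one polynomial clears the poles of all the
terms inside $\Gamma_m$. The assertions follow for \eqref{steps}.

By the quintuple product identity, the product side is
$$\frac1{(q)_\infty}\sum_{n\in\Z}q^{(k+3)n(3n+1)/2}\big(q^{-3n}-q^{3n+1}\big).$$
It contributes $\sum_nc_n\,\tau q^{e_n}/(1-\tau q^{e_n})$, where $e_n=3n(3n+1)/2$
and $c_n\in\Z[[q]]$. The same estimates apply.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{anal}]
Suppose that $\mathcal F$ has a pole, and let $q^{-e}$ be the one with $e$ least.
After subtracting its principal part, $\mathcal F$ is analytic on the disc bounded
by $\Gamma_e$. Therefore
$$D_\ell=\Phi(\ell)\,q^{e\ell}+O\big(|q|^{(e+1/2)\ell}\big)$$
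for a nonzero polynomial $\Phi$ with coefficients in $\C((q))$. The absolute value
$|\Phi(\ell)|$ is the same nonzero constant for all but finitely many integers
$\ell$. So $D_\ell\neq0$ for all large $\ell$, a contradiction.

Thus $\mathcal F$ is entire. Lemma \ref{mero} and Cauchy's inequalities give
$|D_\ell|\leq|q|^{(m+1/2)\ell}$ for every $m$, so $D_\ell=0$ for all $\ell\geq1$.
This proves Theorem \ref{anal}, and Theorem \ref{main} follows from \eqref{H}.
\end{proof}

\begin{thebibliography}{ADJM}
\bibitem[Af]{Af} P. Afsharijoo, Looking for a new version of Gordon's identities,
Ann. Comb. 25 (2021).
\bibitem[ADJM]{ADJM} P. Afsharijoo, J. Dousse, F. Jouhet, H. Mourtada, New
companions to the Andrews--Gordon identities motivated by commutative algebra,
Adv. Math. 417 (2023).
\bibitem[AP]{AP} R. Ait El Manssour, G. Pogudin, Multiplicity structure of the arc
space of a fat point, arXiv:2111.10446.
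\bibitem[An]{An} G. E. Andrews, Partitions and Durfee dissection, Amer. J. Math.
101 (1979).
\bibitem[ASW]{ASW} G. E. Andrews, A. Schilling, S. O. Warnaar, An $A_2$ Bailey
lemma and Rogers--Ramanujan-type identities, J. Amer. Math. Soc. 12 (1999).
\bibitem[BEG]{BEG} Yu. Berest, P. Etingof, V. Ginzburg, Finite-dimensional
representations of rational Cherednik algebras, Int. Math. Res. Not. (2003).
\bibitem[Bo]{Bo} A. Borodin, Periodic Schur process and cylindric partitions, Duke
Math. J. 140 (2007).
\bibitem[BMS]{BMS} C. Bruschek, H. Mourtada, J. Schepers, Arc spaces and the
Rogers--Ramanujan identities, Ramanujan J. 30 (2013).
\bibitem[Bu]{Bu} L. M. Butler, Subgroup lattices and symmetric functions, Mem.
Amer. Math. Soc. 112 (1994).
\bibitem[C]{C} S. Capparelli, On some representations of twisted affine Lie
algebras and combinatorial identities, J. Algebra 154 (1993).
\bibitem[CMP]{CMP} S. Capparelli, A. Meurman, M. Primc, Three combinatorial
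identities of the Rogers--Ramanujan type, arXiv:2611.32425.
\bibitem[D]{D} C. F. Dunkl, Intertwining operators and polynomials associated with
the symmetric group, Monatsh. Math. 126 (1998).
\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, Representations of rational
Cherednik algebras with minimal support and torus knots, Adv. Math. 277 (2015),
arXiv:1304.3412.
\bibitem[FGS]{FGS} B. Fantechi, L. G\"ottsche, D. van Straten, Euler number of the
compactified Jacobian and multiplicity of rational curves, J. Algebraic Geom. 8
(1999).
\bibitem[FFW]{FFW} B. Feigin, O. Foda, T. A. Welsh, Andrews--Gordon type identities
from combinations of Virasoro characters, Ramanujan J. 17 (2008).
\bibitem[FL]{FL} B. Feigin, S. Loktev, On generalized Kostka polynomials and the
quantum Verlinde rule, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, Functional models for representations
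of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994).
\bibitem[GK]{GK} I. M. Gessel, C. Krattenthaler, Cylindric partitions, Trans. Amer.
Math. Soc. 349 (1997).
\bibitem[G]{G} B. Gordon, A combinatorial generalization of the Rogers--Ramanujan
identities, Amer. J. Math. 83 (1961).
\bibitem[GGS]{GGS} E. Gorsky, S. Gukov, M. Sto\v si\'c, Quadruply-graded colored
homology of knots, Fund. Math. 243 (2018).
\bibitem[KR]{KR} S. Kanade, M. C. Russell, On $q$-series for principal characters
of standard $A_2^{(2)}$-modules, arXiv:2010.01008.
\bibitem[KLS]{KLS} M. J. Kang, C. Lawrie, J. Song, Index from a point,
arXiv:2507.12510; Algebro-geometric bootstrapping from OPE decoupling,
arXiv:2602.04946.
\bibitem[Ka]{Ka} N. M. Katz, Nilpotent connections and the monodromy theorem, Publ.
Math. IH\'ES 39 (1970).
\bibitem[N]{N} D. Nandi, Partition identities arising from the standard
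$A_2^{(2)}$-modules of level 4, Ph.D. thesis, Rutgers University (2014).
\bibitem[Si]{Si} A. V. Sills, A classical $q$-hypergeometric approach to the
$A_2^{(2)}$ standard modules, arXiv:1811.09323.
\bibitem[TT1]{TT1} M. Takigiku, S. Tsuchioka, A proof of conjectured partition
identities of Nandi, Amer. J. Math. 146 (2024).
\bibitem[TT2]{TT2} M. Takigiku, S. Tsuchioka, Andrews--Gordon type series for the
level 5 and 7 standard modules of the affine Lie algebra $A_2^{(2)}$,
arXiv:2006.02630.
\bibitem[Wa]{Wa} Y. Wakabayashi, Duality for dormant opers, arXiv:1507.00624.
\bibitem[W]{W} S. O. Warnaar, The $\mathrm A_2$ Andrews--Gordon identities and
cylindric partitions, Trans. Amer. Math. Soc. Ser. B 10 (2023).
\end{thebibliography}

\end{document}
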